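\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
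\newcommand{\calM}{\mathcal M}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\As}{A_{\mathrm s}}
\newcommand{\as}{a_{\mathrm s}}
\newcommand{\dev}{\mathrm D}
\newcommand{\Ms}{\mathbb M_{\mathrm{sym}}}
\newcommand{\Md}{\mathbb M_{\mathrm D}}
\newcommand{\dis}{\mathfrak d}
\newcommand{\bX}{\mathbf X}

\begin{document}
\title[Thermoviscoplasticity with damage and critical conductivity]{Energy-conserving solutions to a thermoviscoplastic damage model, down to the critical growth of the heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Rossi's model for viscoplasticity and unidirectional damage in a thermoviscoelastic body of dimension $d\in\{2,3\}$, with constant heat capacity and heat conductivity of order $1+\teta^\mu$. So far it has been solved only for $\mu>1$, in an `entropic' sense in which the heat equation and the energy balance are relaxed to inequalities. We construct global solutions that satisfy the heat equation and conserve energy, with no regularization of the damage flow rule, for all data of finite energy and every $\mu>1-2/d$. This range is optimal. At the critical exponent $\mu=1-2/d$ we show that the only obstruction lies at the initial time: such solutions exist on $(0,T]$ for initial data of finite energy, and on $[0,T]$ for more regular initial data of any size. This covers Fourier's law with constant conductivity in the plane. The main tool is a monotonicity formula on the level sets of the temperature.
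\end{abstract}
\maketitle

\section{\bf Introduction}

In an inelastic solid the energy dissipated by viscosity, plastic flow and damage is turned into heat, and the heat acts back on the stress through thermal expansion. Since the heat source is quadratic in the rates, conservation of energy does not by itself bound it. Existence theories for large data therefore tend either to impose growth conditions on the thermal coefficients or to weaken the heat equation.

Both options have been explored for the Kelvin--Voigt system without internal variables. \textsc{Roub\'\i\v cek} \cite{Rou} obtained very weak solutions when, for linear viscosity, the heat capacity grows faster than $\teta^{(d-2)/2}$ by a positive power; see \cite{BG,PZ} for related results. For constant heat capacity and conductivity, large-data solutions were found only recently, by \textsc{Winkler} \cite{Win}, in every dimension (see also \cite{Fri}). They are generalized solutions: the strain rate is not known to be square integrable, and the heat equation is replaced by renormalized inequalities together with an energy inequality. This is so even for $d=2$.

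Thermal models for damage with a superlinear conductivity were analyzed in \cite{RR,LRTT}, following ideas of \cite{FPR}. Our starting point is the paper \cite{Ros} by \textsc{Rossi}, which adds viscoplasticity. We determine the conductivities for which her system has energy-conserving weak solutions for all data of finite energy, and we solve it in the borderline case.

\subsection{The PDE system}
The unknowns are the displacement $u$, the elastic and plastic strains $e$ and $p$, the damage variable $z$ and the temperature $\teta$. In $Q=\Omega\times(0,T)$ they satisfy
\begin{subequations}\label{sys}
\begin{align}
&E(u)=e+p,\qquad \rho\ddot u-\operatorname{div}\sigma=F,\qquad \sigma=\bbD(z)\dot e+\bbC(z)e-\teta\bbB(z),\label{sys-u}\\
&\partial\mathrm R(\dot z)+\dot z+\As z+W'(z)\ni-\tfrac12\bbC'(z)e:e+\teta,\label{sys-z}\\
&\partial_{\dot p}\mathrm H(z,\teta;\dot p)+\dot p\ni\sigma_\dev,\label{sys-p}\\
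&\dot\teta-\operatorname{div}(\kappa(\teta)\nabla\teta)=G+\bbD(z)\dot e:\dot e-\teta\bbB(z):\dot e+\mathrm R(\dot z)+|\dot z|^2-\teta\dot z+\mathrm H(z,\teta;\dot p)+|\dot p|^2.\label{sys-t}
\end{align}
\end{subequations}
Here $\rho>0$, $E(u)$ is the symmetric gradient, $\sigma_\dev$ is the deviatoric stress, and $\bbB(z)=\bbC(z)\bbE$ with $\bbE$ the thermal expansion matrix. The operator $\As$ is a fractional Laplacian of order $\mathrm s>d/2$. Moreover $\mathrm R(\eta)=|\eta|$ for $\eta\le0$ and $\mathrm R(\eta)=+\infty$ otherwise. The boundary conditions are $u=w$ on $\Gamma_{\rm Dir}$, a given traction on the rest of $\partial\Omega$, the natural condition for $z$, and a given heat influx $g$. The conductivity $\kappa(\teta)$ is comparable to $1+\teta^\mu$.

Two existence results are proved in \cite{Ros}. For $\mu>1$, system \eqref{sys} has an \emph{entropic} solution \cite[Thm.~2.5]{Ros}, for which \eqref{sys-z}--\eqref{sys-t} are replaced by variational, entropy and energy inequalities. \emph{Weak energy} solutions, which satisfy the heat equation and the energy balance, are obtained in \cite[Thm.~2.6]{Ros} only after adding a term $\nu\As\dot z$, $\nu>0$, to \eqref{sys-z}. That result also requires $1<\mu<2$ if $d=2$, and $1<\mu<\frac53$ if $d=3$.

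\subsection{Analytical difficulties}
\textbf{(1)} Without the term $\nu\As\dot z$, the rate $\dot z$ is only in $L^2(Q)$. Thus \eqref{sys-z} cannot be tested by $\dot z$, and the integrability of $\dot z\,\bbC'(z)e:e$ is not apparent, cf.\ \cite[Rmk.~2.4]{Ros}. Both problems are removed by the monotonicity of $z$ in time. For unilateral gradient flows with a given $L^2$ forcing, the energy identity and the formulation by means of measures that we shall obtain are known from the work of \textsc{Negri} and \textsc{Kimura} \cite{NK}.

\textbf{(2)} The dissipation is finite as soon as $\teta\in L^2(Q)$. Testing the heat equation by negative powers of $\teta$, as in \cite{BoG,Rou,FPR}, gives this bound if $\mu>1-2/d$. For $\mu=1-2/d$ the equation $\dot\teta-\Delta\teta^{1+\mu}=\teta^2$ has a scaling that preserves $\int\teta$. The energy is then a critical quantity, and one has to exclude its concentration for data that are not small.

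\subsection{Our results}
All of them concern the unregularized system \eqref{sys}.
\begin{itemize}
\item[-] \textbf{Theorem \ref{th:1}.} If $\mu>1-2/d$, weak energy solutions exist for all data of finite energy. There is no upper bound on $\mu$, and the damage flow rule holds pointwise.
\item[-] \textbf{Theorem \ref{th:2}.} If $\mu=1-2/d$, and the external data have somewhat better integrability in time, they exist on $(0,T]$ for initial data of finite energy, and on $[0,T]$ for more regular ones. In particular this applies to $d=2$ with constant $\kappa$.
\item[-] \textbf{Theorem \ref{th:3}.} If $0\le\mu\le1-2/d$, there are initial data of finite energy with no weak energy solution on $[0,T]$.
\end{itemize}
The core of the paper is the proof of Theorem \ref{th:2}. A monotonicity formula shows that every time $t_1>0$ is preceded, at a controlled distance, by a time at which the solution is small in a scale-invariant sense. This smallness is then propagated up to $t_1$.

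We do not settle existence for \emph{regular} data when $d=3$ and $\mu<\frac13$, and we do not address uniqueness.

\smallskip\noindent\textbf{Plan of the paper.}
Section \ref{s:2} contains the assumptions and the statements. Approximate solutions are constructed in Section \ref{s:3}. They are estimated in Section \ref{s:4} and, for the critical exponent, in Section \ref{s:5}. The existence theorems are proved in Section \ref{s:6}, and Theorem \ref{th:3} in Section \ref{s:7}.

\begin{notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. We set $Q_\tau=\Omega\times(\tau,T)$. The spaces of symmetric and of symmetric trace-free matrices are $\Ms$ and $\Md$. Target spaces and integration variables are omitted when they are clear. The positive constants $c,C$ may change from line to line. From Section \ref{s:4} on, they do not depend on the approximation index $n$.
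\end{notation}

\section{\bf Setup and main results}\label{s:2}

\subsection{Setup}\label{ss:2.1}
The conditions of this subsection are assumed throughout.

\smallskip\noindent\emph{Domain and spaces.}
The set $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded connected Lipschitz domain, and $\Gamma_{\rm Dir}\subset\partial\Omega$ is relatively open and nonempty. Korn's inequality holds in $V=\{v\in H^1(\Omega;\R^d): v=0\text{ on }\Gamma_{\rm Dir}\}$. For $\mathrm s\in(\frac d2,2)$ we put $Z=H^{\mathrm s}(\Omega)$, $Z_-=\{\zeta\in Z:\zeta\le0\}$ and
\[
\langle\As z,\zeta\rangle=\as(z,\zeta)=\iint_{\Omega\times\Omega}\frac{(\nabla z(x)-\nabla z(x'))\cdot(\nabla\zeta(x)-\nabla\zeta(x'))}{|x-x'|^{d+2(\mathrm s-1)}}\dd x\dd x',\qquad \as(z)=\as(z,z).
\]
Then $\|z\|^2+\as(z)$ is the square of an equivalent norm on $Z$, and $Z\subset C^{0,\alpha}(\overline\Omega)$ with $\alpha=\mathrm s-\frac d2$.

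\smallskip\noindent\emph{Material tensors.}
The tensors $\bbC,\bbD\in C^0(\overline\Omega\times\R;\mathrm{Lin}(\Ms))$ are uniformly positive definite. The tensor $\bbC$ is symmetric and of class $C^1$ in $z$, with $\bbC'$ bounded on bounded sets, and $\bbE\in L^\infty(\Omega;\Ms)$. Only the values $z\in[0,1]$ will matter. After composing with a smooth truncation of $z$, we may thus suppose that $\bbC,\bbC',\bbD$ are bounded.

\smallskip\noindent\emph{Plastic dissipation.}
The function $\mathrm H(x,z,\teta;\cdot)$ is the support function of a compact convex set $K(x,z,\teta)\subset\Md$ with $0\in K\subset B_{C_R}(0)$. This set is measurable in $x$ and continuous in $(z,\teta)\in\R\times(0,\infty)$ for the Hausdorff distance. If $\Pi_K$ is the projection onto $K$, then \eqref{sys-p} is equivalent to $\dot p=\sigma_\dev-\Pi_{K}\sigma_\dev$, and it implies $\sigma:\dot p=\mathrm H(z,\teta;\dot p)+|\dot p|^2$.

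\smallskip\noindent\emph{Damage potential and conductivity.}
For some $\mu\ge0$ and $c_0,c_1>0$,
\begin{gather}
W\in C^1((0,1]),\qquad z^{d/\alpha}W(z)\to+\infty\ \text{ as }z\downarrow0,\label{hW}\\
\kappa\in C^0((0,\infty)),\qquad c_0(1+\teta^\mu)\le\kappa(\teta)\le c_1(1+\teta^\mu).\label{hk}
\end{gather}
Adding a constant, we take $W\ge1$. We set $\hat\kappa(\teta)=\int_0^\teta\kappa$.

\smallskip\noindent\emph{External data.}
Let $\calL$ be the total load, made of $F$ and the traction. We require
\[
\calL\in L^2(0,T;V^*),\quad w\in H^1(0,T;H^1)\cap H^2(0,T;L^2),\quad 0\le G\in L^1(Q),\quad 0\le g\in L^1(\partial\Omega\times(0,T)),
\]
and we use the abbreviations
\[
v=\dot u-\dot w,\qquad \ell=\calL-\rho\ddot w,\qquad b(t)=\|\ell(t)\|_{V^*}+\|E(\dot w(t))\|.
\]
\emph{Only if $\mu<1$}, we also impose a safe load condition:
\begin{equation}\label{safe}
\langle\calL,\varphi\rangle=\io\varrho:E(\varphi)\ \ \forall\varphi\in V,\qquad \varrho\in W^{1,1}(0,T;L^2(\Omega;\Ms)),\qquad \varrho_\dev,\,E(\dot w)\in L^2(0,T;L^\infty).
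\end{equation}

\smallskip\noindent\emph{Initial data of finite energy.}
We take $u_0\in w(0)+V$ with $E(u_0)=e_0+p_0$, and $v_0=\dot u_0-\dot w(0)$. We assume $0<z_0\le1$ on $\overline\Omega$, $\teta_0\ge\teta_*$ for a constant $\teta_*>0$, and
\[
X_0=(v_0,e_0,p_0,z_0,\teta_0)\in\bX:=L^2(\Omega;\R^d)\times L^2(\Omega;\Ms)\times L^2(\Omega;\Md)\times Z\times L^1(\Omega).
\]

\begin{remark}\label{r:hyp}
Unlike \cite{Ros}, we need no convexity of $\bbC$ in $z$ and no semiconvexity of $W$, and for $\mu\ge1$ no safe load condition. In \cite{Ros}, condition \eqref{hW} is written with $\alpha=\frac12$ and is used through the embedding $Z\subset C^{0,1/2}(\overline\Omega)$. That embedding requires $\mathrm s\ge\frac{d+1}2$, and in this case the condition of \cite{Ros} implies \eqref{hW}. For smaller $\mathrm s$, \eqref{hW} is the stronger condition that the same argument needs.
\end{remark}

\subsection{Energetics and weak solvability}
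The dissipation rate, the heat production and the driving force for damage are
\begin{equation}\label{dPy}
\begin{gathered}
\dis=\bbD(z)\dot e:\dot e+|\dot z|+|\dot z|^2+\mathrm H(z,\teta;\dot p)+|\dot p|^2,\qquad P=\dis-\teta\bbB(z):\dot e-\teta\dot z,\\
y=1+\teta-W'(z)-\tfrac12\bbC'(z)e:e.
\end{gathered}
\end{equation}
Thus \eqref{sys-z} reads $\dot z=\min\{y-\As z,0\}$. By Young's inequality there is $C_*>0$ such that
\begin{equation}\label{P}
\tfrac12\dis-C_*\teta^2\le P\le C(\dis+\teta^2)\qquad\text{whenever }\dot z\le0\le\teta .
\end{equation}
The mechanical and total energies are
\[
\calM=\frac\rho2\|v\|^2+\calQ+\frac12\as(z)+\io W(z),\qquad \calE=\calM+\io\teta,\qquad\text{where }\calQ=\frac12\io\bbC(z)e:e.
\]

\begin{definition}\label{def}
Let $0\le\tau<T$. A \emph{weak energy solution on $[\tau,T]$} is a quintuple $(u,e,z,p,\teta)$ with
\begin{gather*}
X:=(v,e,p,z,\teta)\in C^0([\tau,T];\bX),\qquad u-w\in H^1(\tau,T;V),\qquad \dot v\in L^2(\tau,T;V^*),\\
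\dot e,\dot p,\dot z,\teta\in L^2(Q_\tau),\qquad \nabla\teta,\ \kappa(\teta)\nabla\teta\in L^1(Q_\tau),
\end{gather*}
such that $E(u)=e+p$, $z\le1$, $\dot z\le0$, the functions $z$ and $\teta$ are bounded below by positive constants, and the following hold, with $\sigma$ from \eqref{sys-u}:
\begin{itemize}
\item[-] the \emph{momentum balance} and the \emph{plastic flow rule}: for a.a.\ $t$ and all $\varphi\in V$,
\begin{equation}\label{vp}
\rho\langle\dot v,\varphi\rangle+\io\sigma:E(\varphi)=\langle\ell,\varphi\rangle,\qquad E(v)+E(\dot w)=\dot e+\dot p,\qquad \dot p=\sigma_\dev-\Pi_{K(z,\teta)}\sigma_\dev;
\end{equation}
\item[-] the \emph{damage flow rule}, as a one-sided inequality (cf.\ \cite{HK}) and an energy identity:
\begin{align}
&\io\dot z\zeta+\as(z,\zeta)\ge\io y\zeta&&\text{for a.a.\ $t$ and all }\zeta\in Z_-,\label{z1}\\
&\int_\tau^t\|\dot z\|^2+\tfrac12\as(z(t))=\tfrac12\as(z(\tau))+\int_\tau^t\!\!\io y\dot z&&\text{for all }t\in[\tau,T];\label{z2}
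\end{align}
\item[-] the \emph{heat equation}: for all $t\in[\tau,T]$ and $\varphi\in W^{1,\infty}(\Omega)$,
\begin{equation}\label{heat}
\io(\teta(t)-\teta(\tau))\varphi+\int_\tau^t\!\!\io\kappa(\teta)\nabla\teta\cdot\nabla\varphi=\int_\tau^t\!\!\io(P+G)\varphi+\int_\tau^t\!\!\int_{\partial\Omega}g\varphi .
\end{equation}
\end{itemize}
\end{definition}

The last integral in \eqref{z2} makes sense because of the following chain rule.

\begin{lemma}\label{l:chain}
Let $e,z\in H^1(\tau,T;L^2)$, with $z$ bounded and $\dot z\le0$, and let $e^\sharp(x)=\sup_t|e(x,t)|$. Then $\|e^\sharp\|\le\|e(\tau)\|+\int_\tau^T\|\dot e\|$, and for $s<t$
\[
\int_s^t\!\!\io|\dot z||e|^2\le\|e^\sharp\|^2\|z(t)-z(s)\|_\infty,\qquad \calQ(t)-\calQ(s)=\int_s^t\!\!\io\Big(\tfrac12\dot z\,\bbC'(z)e:e+\bbC(z)e:\dot e\Big).
\]
\end{lemma}
\begin{proof}
For a.a.\ $x$, the functions $e(x,\cdot)$ and $z(x,\cdot)$ are absolutely continuous, $e^\sharp\le|e(\tau)|+\int_\tau^T|\dot e|$, and $\int_s^t|\dot z|=z(s)-z(t)$. This gives the two inequalities. They allow us to integrate over $\Omega$ the chain rule at fixed $x$.
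\end{proof}

Test \eqref{vp} by $v$, add \eqref{z2}, and use Lemma \ref{l:chain}. Then add \eqref{heat} with $\varphi=1$. It follows that every weak energy solution satisfies, for all $\tau\le s\le t\le T$, the \emph{mechanical and total energy balances}
\begin{align}
\calM(t)+\int_s^t\!\!\io P&=\calM(s)+\int_s^t\mathcal P,\qquad\text{where }\mathcal P=\langle\ell,v\rangle+\io\sigma:E(\dot w),\label{mech}\\
\calE(t)&=\calE(s)+\int_s^t\Big(\mathcal P+\io G+\int_{\partial\Omega}g\Big).\label{total}
\end{align}

\subsection{Existence results}

\begin{theorem}\label{th:1}
Let $\mu>1-\frac2d$. For all initial data of finite energy there is a weak energy solution on $[0,T]$ with $X(0)=X_0$. In addition, with $\tau=0$:
\begin{enumerate}
\item for a.a.\ $t$, $\As z(t)$ is a finite measure on $\overline\Omega$ with nonpositive singular part, and \eqref{sys-z} holds a.e.\ in $\Omega$ with $\As z(t)$ replaced by the density of its absolutely continuous part;
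\item $\teta\in L^{\mu+1+2/d-\eps}(Q_\tau)$ and $\teta^{(\mu+1-\eps)/2}\in L^2(\tau,T;H^1)$ for every $\eps\in(0,1)$;
\item for all $\tau\le s\le t\le T$ and $0\le\varphi\in L^\infty(\tau,T;W^{1,\infty})\cap H^1(\tau,T;L^{6/5})$, the entropy inequality holds:
\begin{multline}\label{entropy}
\Big[\io\varphi\log\teta\Big]_s^t+\int_s^t\!\!\io\big(\kappa(\teta)\nabla\log\teta\cdot\nabla\varphi-\dot\varphi\log\teta\big)\\
\ge\int_s^t\!\!\io\Big(\kappa(\teta)|\nabla\log\teta|^2+\frac{P+G}\teta\Big)\varphi+\int_s^t\!\!\int_{\partial\Omega}\frac{g\varphi}\teta .
\end{multline}
\end{enumerate}
\end{theorem}

For $\mu>1$, item (2) gives $\teta\in L^2(0,T;H^1)$. These solutions are then also entropic solutions in the sense of \cite{Ros}, with equality in both energy inequalities.

\begin{theorem}\label{th:2}
Let $\mu=1-\frac2d$, and suppose that
\begin{equation}\label{data+}
b\in L^4(0,T),\qquad G\in L^2(0,T;L^1(\Omega)),\qquad g\in L^2(0,T;L^1(\partial\Omega)).
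\end{equation}
\begin{enumerate}
\item[(a)] For all initial data of finite energy there is a quintuple which, for every $\tau\in(0,T)$, is a weak energy solution on $[\tau,T]$ with properties {\rm(1)--(3)}. It satisfies $X\in C^0([0,T];\bX)$ and $X(0)=X_0$, and \eqref{total} holds for all $0\le s\le t\le T$.
\item[(b)] If moreover
\begin{equation}\label{init+}
\teta_0\in L^2(\Omega),\qquad v_0\in V,\qquad |\as(z_0,\zeta)|\le C\|\zeta\|_\infty\ \text{ for all }\zeta\in Z,
\end{equation}
then there is a weak energy solution on $[0,T]$ with $X(0)=X_0$ and with properties {\rm(1)--(3)} for $\tau=0$.
\end{enumerate}
\end{theorem}

The condition on $z_0$ says that $\As z_0$ is a finite measure. It holds, for instance, for the undamaged state $z_0\equiv1$.

\begin{remark}
The proofs also apply to Kelvin--Voigt thermoviscoelasticity. One deletes the terms containing $p$ and $z$, and takes $\bbA=\bbD$ in Section \ref{ss:5.2}. For $d=2$, constant coefficients, and data as in Theorem \ref{th:2}(b), the system studied in \cite{Win} therefore has global solutions with $E(\dot u),\teta\in L^2(Q)$ which satisfy the heat equation and conserve energy.
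\end{remark}

\subsection{Optimality of the exponent}

\begin{theorem}\label{th:3}
Let $0\le\mu\le1-\frac2d$, $\calL=0$, $w=0$ and $\dot u_0=0$. Suppose that
\[
\teta_0(x)\ge|x-x_0|^{-d}\,\big|\log|x-x_0|\big|^{-9/8}
\]
near some point $x_0\in\Omega$. Then there is no weak energy solution on $[0,T]$ with $X(0)=X_0$.
\end{theorem}

This singularity is integrable. Hence the conclusion of Theorem \ref{th:1} holds if and only if $\mu>1-2/d$, and \eqref{init+} cannot simply be dropped from Theorem \ref{th:2}(b). Theorem \ref{th:3} relies on the integrability required in Definition \ref{def}, and it does not exclude solutions in weaker senses.

\section{\bf Approximation of the system}\label{s:3}

\subsection{The approximate problem}
Set $\teta_\flat=(C_*T+1/\teta_*)^{-1}$, and redefine $\kappa$ to equal $\kappa(\teta_\flat)$ on $(-\infty,\teta_\flat]$. For large $n$ let
\[
T_n(\teta)=\min\{\max\{\teta,\teta_\flat\},n\},\qquad (z,\zeta)_n=\io z\zeta+\tfrac1n\as(z,\zeta),\qquad |z|_n^2=(z,z)_n .
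\]
Choose $0\le W_n\in C^1(\R)$ with bounded derivative and $W_n=W$ on $[\frac1n,1]$. Let $G_n=\min\{G,n\}$. Take Lipschitz functions $g_n\ge0$ and $\teta_{0,n}\ge\teta_*$ converging in $L^1$ to $g$ and $\teta_0$. Under \eqref{data+} we let $g_n$ converge in $L^2(0,T;L^1(\partial\Omega))$, and under \eqref{init+} we let $\teta_{0,n}$ converge in $L^2$.

\begin{problem}\label{pb}
Find $v\in L^2(0,T;V)\cap H^1(0,T;V^*)$, $e,p\in H^1(0,T;L^2)$, $z\in W^{1,\infty}(0,T;Z)$ and
\begin{equation}\label{regt}
\teta\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1)\cap L^\infty(Q),
\end{equation}
with initial values $(v_0,e_0,p_0,z_0,\teta_{0,n})$, as follows. With $T_n(\teta)$ in place of $\teta$ and $W_n$ in place of $W$ in the definitions of $\sigma,K,\dis,P,y$, system \eqref{vp} holds, and for a.a.\ $t$
\begin{gather}
\dot z\in Z_-,\qquad (\dot z,\zeta)_n+\as(z,\zeta)\ge\io y\zeta\quad\forall\zeta\in Z_-,\quad\text{with equality for }\zeta=\dot z,\label{zn}\\
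\io\dot\teta\varphi+\io\kappa(\teta)\nabla\teta\cdot\nabla\varphi=\io S\varphi+\int_{\partial\Omega}g_n\varphi\quad\forall\varphi\in H^1(\Omega),\label{hn}
\end{gather}
where $S=\min\{P,n\}+G_n$.
\end{problem}

The displacement is recovered as $u(t)=u_0+\int_0^t(v+\dot w)$.

\begin{proposition}\label{p:ex}
Problem \ref{pb} has a solution. It satisfies $\teta\ge\teta_\flat$. Consequently $T_n(\teta)\le\teta$ and $S\ge-C_*\teta^2$.
\end{proposition}

\subsection{Proof of Proposition \ref{p:ex}}
The next two lemmas will also be used in the limit passage.

\begin{lemma}\label{l:vp}
Let $z\in C^0(\overline{Q_\tau})$ and $\teta_\flat\le\teta\in L^2(Q_\tau)$ be given. For any initial value in $L^2$ at time $\tau$, system \eqref{vp} has a unique solution $U=(v,e,p)$. Let $U_j$ be solutions with coefficients $z_j\to z$ in $C^0(\overline{Q_\tau})$ and $\teta_\flat\le\teta_j\to\teta$ in $L^2(Q_\tau)$. Then
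\[
\limsup_j\Big(\sup_{[\tau,T]}\|U_j-U\|+\big\|(E(v_j-v),\dot e_j-\dot e,\dot p_j-\dot p)\big\|_{L^2(Q_\tau)}\Big)\le C\limsup_j\|U_j(\tau)-U(\tau)\|,
\]
with $C$ independent of $\tau,z,\teta$.
\end{lemma}
\begin{proof}
The map $\sigma\mapsto\bbD^{-1}\sigma+\sigma_\dev-\Pi_K\sigma_\dev$ is Lipschitz and strongly monotone on $\Ms$, uniformly in $(x,z,\teta)$. So is its inverse $\Sigma$, which vanishes at $0$ and depends continuously on $(z,\teta)$. The constitutive relations are equivalent to
\[
\sigma=\Sigma\big(E(v)+E(\dot w)+\bbD^{-1}(\bbC e-\teta\bbB)\big),\qquad \dot e=\bbD^{-1}(\sigma-\bbC e+\teta\bbB),\qquad \dot p=\sigma_\dev-\Pi_K\sigma_\dev .
\]
Hence $\sigma,\dot e,\dot p$ are uniformly Lipschitz functions of $(E(v),e)$, and $\sigma$ is strongly monotone in $E(v)$. For given $e$, the momentum balance is uniquely solvable by the theory of monotone parabolic equations \cite[Ch.~2]{Lio}. Updating $e$ by the second relation is a contraction in $C^0(I;L^2)$ on intervals $I$ of a fixed small length. This gives existence and uniqueness.

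If the above functions are evaluated at $(E(v),e)$, the errors caused by replacing $(z,\teta)$ with $(z_j,\teta_j)$ tend to $0$ in $L^2(Q_\tau)$, by Vitali's theorem. Test the difference of the momentum balances by $v_j-v$, use the equations for $e_j-e$ and $p_j-p$, and apply Gronwall's lemma.
\end{proof}

\begin{lemma}\label{l:heat}
For given $S\in L^\infty(Q)$ and Lipschitz boundary and initial data, \eqref{hn} has a unique solution in the class \eqref{regt}. Its norm is bounded in terms of $\|S\|_{L^\infty(Q)}$ and of those data. Two solutions, with data $(S^i,g^i)$, satisfy for $s<t$
\begin{equation}\label{contr}
\|\teta^1(t)-\teta^2(t)\|_1\le\|\teta^1(s)-\teta^2(s)\|_1+\int_s^t\big(\|S^1-S^2\|_1+\|g^1-g^2\|_{L^1(\partial\Omega)}\big).
\end{equation}
\end{lemma}
\begin{proof}
This is classical, cf.\ \cite{AL,LSU}. Freeze $\kappa$ above a high level, so that $\hat\kappa$ is bi-Lipschitz. The implicit Euler scheme, tested by the increments of $\hat\kappa(\teta)$ with the boundary term summed by parts, gives a solution in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$. De Giorgi's $L^\infty$ estimate, obtained by testing with $(\pm\teta-k)^+$, involves only the lower bound of $\kappa$. So the freezing is inactive if the level is high enough. For \eqref{contr}, test by Lipschitz approximations of $\operatorname{sign}(\hat\kappa(\teta^1)-\hat\kappa(\teta^2))$.
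\end{proof}

Given $(\bar z,\bar\teta)\in C^0(\overline Q)\times L^2(Q)$, we solve three problems in turn.
\begin{itemize}
\item[-] Solve \eqref{vp} with coefficients $(\bar z,T_n(\bar\teta))$.
\item[-] Form $y\in L^\infty(0,T;L^1)\subset L^\infty(0,T;Z^*)$ from $\bar z$, $T_n(\bar\teta)$ and $e$, and solve \eqref{zn}. This says that $\dot z$ is the projection onto $Z_-$ of the Riesz representative of $y-\As z$, for the scalar product $(\cdot,\cdot)_n$. It is an ordinary differential equation in $Z$ with Lipschitz right-hand side.
\item[-] Form $P$ from $\bar z$, $T_n(\bar\teta)$ and the rates just found, and solve \eqref{hn}. By \eqref{P}, $-C_*n^2\le S\le2n$.
\end{itemize}
The resulting pairs $(z,\teta)$ lie in a bounded subset of $W^{1,\infty}(0,T;Z)\times(H^1(Q)\cap L^\infty(Q))$, which is relatively compact in $C^0(\overline Q)\times L^2(Q)$. The map $(\bar z,\bar\teta)\mapsto(z,\teta)$ is continuous. Indeed, convergence of the inputs gives in turn that of $\dot e,\dot p$ in $L^2(Q)$, of $y$ in $L^2(0,T;L^1)$, of $z$ in $H^1(0,T;Z)$, of $P$ in $L^1(Q)$, and of $\teta$ by \eqref{contr}. Schauder's theorem provides a fixed point.

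For the lower bound we compare, as in \cite{RR}, with $\underline\teta(t)=(C_*t+1/\teta_*)^{-1}\ge\teta_\flat$. On $\{\teta<\underline\teta\}$ we have $S\ge-C_*T_n(\teta)^2\ge-C_*\underline\teta^2=\underline\teta'$. Testing \eqref{hn} by $(\underline\teta-\teta)^+$ gives $\teta\ge\underline\teta$. \qed

\section{\bf A priori estimates}\label{s:4}

In this section and the next, $(v,e,p,z,\teta)$ solves Problem \ref{pb}, and $\calM,\calE$ are defined with $W_n$. Put $\mathsf g_n=\io G_n+\int_{\partial\Omega}g_n$. The computation leading to \eqref{mech} and \eqref{total} gives
\begin{equation}\label{en}
\ddt\calM+\io P+\tfrac1n\as(\dot z)=\mathcal P,\qquad \ddt\calE+\io(P-n)^++\tfrac1n\as(\dot z)=\mathcal P+\mathsf g_n .
\end{equation}
We have $|\mathcal P|\le b(\|v\|_V+\|\sigma\|)$ and $\|v\|_V+\|\sigma\|\le C(\|\dot e\|+\|\dot p\|+\|e\|+\|\teta\|+b)$. So \eqref{P} and the first identity imply
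\begin{equation}\label{diss}
\ddt\calM+c\Big(\io\dis+|\dot z|_n^2+\|v\|_V^2+\|\sigma\|^2\Big)\le C\big(\|\teta\|^2+\|e\|^2+b^2\big).
\end{equation}
Testing \eqref{hn} by $\teta^{-\eps}$, with $\eps\in(0,1)$, yields
\begin{equation}\label{neg}
\eps\int_s^t\!\!\io\kappa(\teta)\teta^{-1-\eps}|\nabla\teta|^2\le\frac1{1-\eps}\io\teta(t)^{1-\eps}+C_*\int_s^t\!\!\io\teta^{2-\eps}.
\end{equation}

\begin{proposition}\label{p:en}
There are $M\ge1$ and $\zeta_*>0$ such that, for large $n$,
\begin{equation}\label{M}
\calE\le M,\qquad \zeta_*\le z\le1,\qquad \|z\|_Z+\|y\|_1\le C\qquad\text{on }[0,T].
\end{equation}
If $\mu<1$, then moreover, with $\gamma=\frac\alpha{2(\alpha+d)}<\frac12$,
\begin{equation}\label{hol}
\|z(t)-z(s)\|_\infty\le C|t-s|^\gamma .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the energy for $\mu\ge1$.} Let $I=[s,t]$, $M_I=1+\sup_I\calE$ and $Y=\teta^{3/4}$. Since $\kappa(\teta)\ge c_0\teta$, estimate \eqref{neg} with $\eps=\frac12$ gives $\int_I\|\nabla Y\|^2\le CM_I^{1/2}+C\int_I\|Y\|^2$. For every $\eta>0$ we have $\|Y\|^2\le\eta\|\nabla Y\|^2+C_\eta\|\teta\|_1^{3/2}$. Hence $\int_I\|Y\|_{H^1}^2\le CM_I^{3/2}$ and
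\[
\int_I\|\teta\|^2\le\int_I\|\teta\|_1^{1/2}\|Y\|_4^2\le CM_I^2 .
\]
By \eqref{diss}, $\int_I(\|v\|_V^2+\|\sigma\|^2)\le CM_I^2$. Then \eqref{en} gives $M_I\le C+\calE(s)+C\|b\|_{L^2(I)}M_I$. We conclude by splitting $[0,T]$ into finitely many intervals on which $C\|b\|_{L^2(I)}\le\frac12$.

\emph{Step 2: the energy for $\mu<1$.} Testing \eqref{hn} by $1/(1+\teta)$ and using \eqref{P}, we find
\[
\ddt\io\log(1+\teta)+\io(P-n)^+\ge\io\frac P{1+\teta}\ge\frac12\io\frac\dis{1+\teta}-C_*\io\teta .
\]
By \eqref{safe},
\[
\mathcal P=\ddt\io\varrho:e+\io\big(\varrho_\dev:\dot p-\dot\varrho:e-\rho\ddot w\cdot v+(\sigma-\varrho):E(\dot w)\big).
\]
Let $b_1=\|\varrho_\dev\|_\infty+\|E(\dot w)\|_\infty\in L^2(0,T)$. In the last integral, the terms containing $\dot e$ or $\dot p$ are at most
\[
Cb_1\io(|\dot e|+|\dot p|)\le\frac14\io\frac\dis{1+\teta}+Cb_1^2\io(1+\teta).
\]
The others are at most $C(1+b_1+\|\dot\varrho\|+\|\ddot w\|)(1+\calE)$. For a large constant $C'$, the functional $\mathcal F=\calE-\io\log(1+\teta)-\io\varrho:e+C'$ satisfies $\mathcal F\ge1+\frac12\calE$, and \eqref{en} gives
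\[
\ddt\mathcal F+\frac14\io\frac\dis{1+\teta}\le C\big(1+b_1^2+\|\dot\varrho\|+\|\ddot w\|\big)\mathcal F+\mathsf g_n .
\]
Gronwall's lemma bounds $\calE$ and $\iint_Q\dis/(1+\teta)$. By the Cauchy--Schwarz inequality, $\dot z$ is then bounded in $L^2(0,T;L^1)$.

\emph{Step 3: the damage variable.} We follow \cite{CL}. As long as $z\ge\frac1n$, the function $z(t)\le1$ is bounded in $Z\subset C^{0,\alpha}(\overline\Omega)$, and $\io W(z(t))\le M$. If $\min z(t)=\eta$, then $z(t)\le2\eta$ on a set of measure at least $c\eta^{d/\alpha}$. For $\eta\le\frac12$ this gives $\eta^{d/\alpha}\inf_{(0,2\eta]}W\le C$, so $\eta\ge\zeta_*$ by \eqref{hW}. When $\frac1n<\zeta_*$, continuity in time shows that the level $\frac1n$ is never reached. Thus $W_n(z)=W(z)$, and \eqref{M} follows. Finally, \eqref{hol} follows from Step 2 and the inequality $\|\zeta\|_\infty\le C\|\zeta\|_1^{\alpha/(\alpha+d)}\|\zeta\|_{C^{0,\alpha}}^{d/(\alpha+d)}$.
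\end{proof}

We shall use the following form of the Gagliardo--Nirenberg inequality.

\begin{lemma}\label{l:GN}
Let $q,\beta>0$, let $0<\theta\in H^1(\Omega)\cap L^\infty(\Omega)$, and set $Y=(\theta^{q/2}-1)^+$. Then
\[
\io Y^2\theta^{2\beta/d}\le C(q,\beta,\Omega)\Big(\int_{\{\theta>1\}}\theta^\beta\Big)^{2/d}\|Y\|_{H^1}^2 .
\]
\end{lemma}
\begin{proof}
For $d=3$, use H\"older's inequality and $H^1\subset L^6$. For $d=2$, apply the embedding $W^{1,1}\subset L^2$ to $Y\theta^{\beta/2}=Y(1+Y)^{\beta/q}$, whose gradient is bounded by $(1+\beta/q)\theta^{\beta/2}|\nabla Y|$, and then the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{p:sub}
Let $\tau\in[0,T)$, and suppose that
\begin{equation}\label{beta}
\sup_{[\tau,T]}\|\teta\|_\beta\le C\qquad\text{for some }\beta\ge1\text{ with }\mu+\tfrac{2\beta}d>1 .
\end{equation}
Then, for every $\eps\in(0,1)$ and some $\delta>0$, the following are bounded uniformly in $n$:
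\begin{gather*}
\teta\ \text{ in }L^{\mu+1+2\beta/d-\eps}(Q_\tau)\cap L^{2+\delta}(Q_\tau),\qquad \teta^{(\mu+1-\eps)/2}\ \text{ in }L^2(\tau,T;H^1),\\
\hat\kappa(\teta),\ \kappa(\teta)\nabla\teta\ \text{ in }L^{1+\delta}(Q_\tau),\qquad \dis,\ P\ \text{ in }L^1(Q_\tau),\qquad |\dot z|_n\ \text{ in }L^2(\tau,T).
\end{gather*}
\end{proposition}
\begin{proof}
Let $q=\mu+1-\eps$. Lemma \ref{l:GN} and \eqref{neg} give
\[
\iint_{Q_\tau}\teta^{q+2\beta/d}\le C+C\int_\tau^T\|\teta^{q/2}\|_{H^1}^2\le C+C\iint_{Q_\tau}(\teta^q+\teta^{2-\eps}).
\]
Both exponents on the right are smaller than $q+2\beta/d$, so Young's inequality gives the first line. For the flux, write $\kappa(\teta)|\nabla\teta|\le C\teta^{(\mu+1+\eps)/2}|\nabla\teta^{q/2}|$ and take $\eps$ small. Also $\hat\kappa(\teta)\le C\teta^{\mu+1}$. The remaining bounds follow from \eqref{diss} and \eqref{P}.
\end{proof}

If $\mu>1-2/d$, then \eqref{beta} holds with $\tau=0$ and $\beta=1$. At the critical exponent we need some $\beta>1$.

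\section{\bf A priori estimates at the critical exponent}\label{s:5}

Throughout this section $\mu=1-2/d$ and \eqref{data+} holds. We put $k_0=2M/|\Omega|$, so that $|\{\teta(t)>k\}|\le|\Omega|/2$ for $k\ge k_0$.

\begin{proposition}\label{p:crit}
There is $\beta>1$ such that \eqref{beta} holds for every $\tau\in(0,T)$, with a constant depending on $\tau$. Under \eqref{init+} it holds also for $\tau=0$.
\end{proposition}

\subsection{A monotonicity formula on level sets}
The next lemma uses only the inequalities $S\ge-C_*\teta^2$, $g_n\ge0$, $\kappa(\teta)\ge c_0\teta^{1-2/d}$ and $\|\teta\|_1\le M$. Its proof combines the level set technique of \cite{Tal} with a backward self-similar weight, a device familiar from parabolic monotonicity formulae such as that of \cite{Str}. The factor $\psi$ below makes up for the fact that $M$ is not small.

\begin{lemma}\label{l:key}
There is a constant $C$ such that, for every $t_1\in(0,T]$,
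\begin{equation}\label{key}
\int_0^{t_1}\frac{\|\teta(t)\|^2}{\big(1+(t_1-t)\|\teta(t)\|^2\big)^{1/4}}\dd t\le C .
\end{equation}
\end{lemma}
\begin{proof}
Write $r=t_1-t$ and $\Lambda=4(2C_*+1)$. The parameter $\lambda>0$ will be fixed below. For $k>0$ define
\begin{gather*}
m(t,k)=|\{\teta(t)>k\}|,\qquad \Theta(t,k)=\io\min\{\teta(t),k\},\qquad \psi=\exp(-\lambda\Theta),\\
\Phi(t,k)=(1+\Lambda rk)^{-1/4},\qquad \omega=-\partial_k\Phi=\tfrac14\Lambda r(1+\Lambda rk)^{-5/4}.
\end{gather*}
Then $\partial_k\Theta=m$, $km\le M$ and $\exp(-\lambda M)\le\psi\le1$. Both $\psi$ and $\omega$ are nonincreasing in $k$. We consider
\begin{gather*}
L(t)=\int_0^\infty\frac{1-\psi}\lambda\,\omega\dd k\in[0,M],\qquad \calG(t)=c_0\io(\psi\omega)(t,\teta)\,\teta^{1-2/d}|\nabla\teta|^2,\\
J(t)=\int_0^\infty\psi\,\Phi\,km\dd k,\qquad J_1(t)=\int_0^\infty\psi\,\omega\,k^2m\dd k .
\end{gather*}

\emph{Step 1: the derivative of $L$.} By \eqref{regt}, $L$ is locally absolutely continuous on $[0,t_1)$, and $\partial_t\Theta=\int_{\{\teta<k\}}\dot\teta$. Set $\chi(t,k)=\int_k^\infty\psi\omega\dd k'$, so that $0\le\chi\le\psi\Phi$. Fubini's theorem and an integration by parts in $k$ give
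\[
L'=\io\dot\teta\,\chi(t,\teta)+\int_0^\infty\psi\,m\,\partial_t\Phi\dd k .
\]
Since $\partial_t\Phi=\frac\Lambda4k\Phi-\Lambda k^2\omega$, the second integral equals $\frac\Lambda4J-\Lambda J_1$. For the first one we test \eqref{hn} by $\chi(t,\teta)\in H^1(\Omega)$ and obtain
\[
\io\dot\teta\,\chi(t,\teta)\ge\calG-C_*\io\teta^2\chi(t,\teta)=\calG-C_*\int_0^\infty\partial_k(k^2\chi)\,m\dd k\ge\calG-2C_*J .
\]
By the choice of $\Lambda$,
\begin{equation}\label{Lprime}
L'\ge\calG+J-\Lambda J_1 .
\end{equation}

\emph{Step 2: estimate of $J_1$.} We claim that, with $C$ depending only on $\Omega$ and $c_0$,
\begin{equation}\label{J1}
J_1\le2k_0M+C\lambda^{-2/d}\calG .
\end{equation}
Fix $t$. Since $k\omega\le1$, the levels $k\le k_0$ contribute at most $k_0M$ to $J_1$. For $k\ge k_0$, the relative isoperimetric inequality gives $m^{1-1/d}\le C\operatorname{Per}(\{\teta>k\};\Omega)$. By the coarea formula and the Cauchy--Schwarz inequality,
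\[
J_1-k_0M\le C\io(\psi\omega)(\teta)\,\teta^2m(\teta)^{1/d}|\nabla\teta|\le C\calG^{1/2}\Big(\io B(\teta)\,m(\teta)^{2/d}\Big)^{1/2},\qquad B(k):=\psi\omega k^{3+2/d}.
\]
The decreasing rearrangement $\teta^*$ of $\teta$ satisfies $m(\teta^*(s))\le s$. As $B\ge0$ and $B(0)=0$, it follows that
\[
\io B(\teta)\,m(\teta)^{2/d}\le\int_0^{|\Omega|}B(\teta^*(s))\,s^{2/d}\dd s=\frac d{d+2}\int_0^\infty B'(k)\,m^{1+2/d}\dd k .
\]
Now $\partial_k\psi=-\lambda m\psi$, $\partial_k\omega\le0$ and $3+\frac2d\le4$. Therefore
\[
B'm^{1+2/d}\le\psi\omega k^2m\,(km)^{2/d}(4-\lambda km)\le4\,(4/\lambda)^{2/d}\,\psi\omega k^2m .
\]
Hence $J_1\le k_0M+C\lambda^{-1/d}\calG^{1/2}J_1^{1/2}$. Since $J_1$ is finite, \eqref{J1} follows.

We fix $\lambda$ so large that $C\Lambda\lambda^{-2/d}\le\frac12$. Then \eqref{Lprime} becomes the monotonicity formula
\[
\ddt\big(L+2\Lambda k_0Mt\big)\ge\tfrac12\calG+J .
\]
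We have $J\ge\frac12\exp(-\lambda M)\io\teta^2\Phi(t,\teta)$, because $\Phi$ decreases in $k$. Since $0\le L\le M$, we obtain
\begin{equation}\label{A}
\int_0^{t_1}A\dd t\le C,\qquad A:=\io\frac{\teta^2}{(1+r\teta)^{1/4}}+r\io\frac{\teta^{1-2/d}|\nabla\teta|^2}{(1+r\teta)^{5/4}} .
\end{equation}

\emph{Step 3: conclusion.} Apply Lemma \ref{l:GN} with $\theta=r\teta$, $q=\frac74-\frac2d$ and $\beta=1+\frac d8$, so that $q+\frac{2\beta}d=2$. Here $\|\nabla Y\|^2\le Cr^{2-2/d}A$ and $\|Y\|^2\le Cr^2A$. By H\"older's inequality,
\[
\io\theta^\beta\le\|\theta\|_1^{1-d/8}\|\theta\|^{d/4}\le Cr\,(r\|\teta\|^2)^{d/8}.
\]
On $\{\theta>2\}$ we have $\theta^2\le CY^2\theta^{2\beta/d}$. So the lemma gives $\int_{\{r\teta>2\}}\teta^2\le C(r\|\teta\|^2)^{1/4}A$. Clearly $\int_{\{r\teta\le2\}}\teta^2\le CA$. Thus $\|\teta\|^2\le C(1+r\|\teta\|^2)^{1/4}A$, and \eqref{key} follows from \eqref{A}.
\end{proof}

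\subsection{Times at which the solution is small}\label{ss:5.2}
We now transfer \eqref{key} to the mechanical rates. Let $\bbA(z)$ be the inverse of the linear map $\sigma\mapsto\bbD(z)^{-1}\sigma+\sigma_\dev$. It is positive definite and continuous on $\overline\Omega\times[0,1]$, and \eqref{vp} gives
\[
\sigma=\bbA(z)\big(E(v)+E(\dot w)+\bbD^{-1}(\bbC e-T_n(\teta)\bbB)+\Pi_K\sigma_\dev\big).
\]
Define $\langle\calA(t)v,\varphi\rangle=\io\bbA(z(t))E(v):E(\varphi)$. Since $|\Pi_K\sigma_\dev|\le C_R$ and $\|e\|\le C$, we obtain
\begin{gather}
\rho\dot v+\calA(t)v=h,\qquad \|h\|_{V^*}\le C(1+b+\|\teta\|),\label{lin}\\
\|\sigma\|+\|\dot e\|+\|\dot p\|\le C(1+b+\|\teta\|+\|v\|_V).\label{rates}
\end{gather}
The operators $\calA(t):V\to V^*$ are uniformly bounded and coercive. By \eqref{hol}, they have a modulus of continuity in $t$ that is independent of $n$.

\begin{lemma}\label{l:MR}
There is $\bar r\in(0,1]$, independent of $n$, with the following property. Let $I=(t_0,t_1)\subset(0,T)$ have length at most $\bar r$, and let $\tilde h\in L^2(I;V^*)$. Then the solution of $\rho\dot{\tilde v}+\calA(t)\tilde v=\tilde h$, $\tilde v(t_0)=0$, satisfies
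\[
\int_I(t_1-t)^{-1/4}\|\tilde v\|_V^{3/2}\dd t\le C\int_I(t_1-t)^{-1/4}\|\tilde h\|_{V^*}^{3/2}\dd t .
\]
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the solution operator for the constant operator $\calA(t_1)$. It is bounded from $L^2(I;V^*)$ to $L^2(I;V)$. Since $-\calA(t_1)$ generates an analytic semigroup on $V^*$, $\mathcal S$ is the convolution with a kernel $\mathcal K$ such that $\|\mathcal K(t)\|+t\|\mathcal K'(t)\|\le C/t$ in $\mathrm{Lin}(V^*,V)$. An operator with these two properties is bounded from $L^q(I;V^*)$ to $L^q(I;V)$ for all $1<q<\infty$ \cite{BCP,DS}. The constants depend on $\calA(t_1)$ only through its norm and coercivity constant. We take $q=\frac32$.

The weight is inserted as in \cite{Ste}. Put $r=t_1-t$ and $r'=t_1-s$ for $s<t$. The kernel of $r^{-1/6}\mathcal S\,r^{1/6}-\mathcal S$ has norm at most $C((r'/r)^{1/6}-1)/(r'-r)$. This function is homogeneous of degree $-1$, and
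\[
\int_1^\infty\frac{x^{1/6}-1}{x-1}\,x^{-2/3}\dd x<\infty .
\]
By Minkowski's inequality it defines a bounded operator on $L^{3/2}$. Hence $\mathcal S$ is bounded for the weighted norms. Finally, $\tilde v=\mathcal S\big(\tilde h+(\calA(t_1)-\calA(\cdot))\tilde v\big)$. If $\bar r$ is small, the Neumann series for this equation converges both in $L^2(I;V)$ and in the weighted space.
\end{proof}

From now on we write
\[
D=\|v\|_V^2+|\dot z|_n^2,\qquad N=1+\|\teta\|^2+D .
\]

\begin{lemma}\label{l:good}
We have
\begin{equation}\label{32}
\int_0^T\big(\|v\|_V+\|\sigma\|+\|\dot e\|+\|\dot p\|\big)^{3/2}+\int_0^T|\dot z|_n^2+\|e^\sharp\|\le C .
\end{equation}
Moreover, there is $C_1$ such that, for all $t_1\in(0,T]$ and $0<r_0\le\min\{t_1,\bar r\}$,
\begin{equation}\label{good}
\int_0^{r_0}\min\{1,\,rN(t_1-r)\}\,\frac{\mathrm dr}r\le C_1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $I=(t_1-r_0,t_1)$ and $r=t_1-t$. The function $x\mapsto x(1+rx)^{-1/4}$ is increasing and subadditive. So \eqref{key} remains true with $\|h\|_{V^*}$ in place of $\|\teta\|$. Split $h=h_1+h_2$, where $h_1=h$ at the times at which $r\|h\|_{V^*}^2\le1$, and $h_1=0$ at the others. Then
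\[
\int_I\|h_1\|_{V^*}^2+\int_Ir^{-1/4}\|h_2\|_{V^*}^{3/2}\le C .
\]
Write $v=v_1+v_2$, where $v_2$ solves \eqref{lin} on $I$ with right-hand side $h_2$ and zero initial value. The energy estimate for $v_1$, whose initial value is bounded in $L^2$, and Lemma \ref{l:MR} give
\begin{equation}\label{split}
\int_I\|v_1\|_V^2+\int_Ir^{-1/4}\|v_2\|_V^{3/2}\le C .
\end{equation}
Covering $(0,T)$ by finitely many such intervals, we bound $v$ in $L^{3/2}(0,T;V)$. By \eqref{key}, $\teta$ is bounded in $L^{3/2}(0,T;L^2)$. Now \eqref{rates} and Lemma \ref{l:chain} bound the first and third terms in \eqref{32}.

Since $y\dot z\le C(1+|e|^2)|\dot z|$, the equality in \eqref{zn} and Lemma \ref{l:chain} yield
\begin{equation}\label{zdiss}
\int_s^t|\dot z|_n^2\le\tfrac12\as(z(s))-\tfrac12\as(z(t))+C\|z(t)-z(s)\|_\infty .
\end{equation}
This completes the proof of \eqref{32}. Finally,
\[
\frac{\min\{1,rN\}}r\le1+\frac{2\|\teta\|^2}{(1+r\|\teta\|^2)^{1/4}}+2\|v_1\|_V^2+2r^{-1/4}\|v_2\|_V^{3/2}+|\dot z|_n^2 ,
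\]
so \eqref{good} follows from \eqref{key}, \eqref{split} and \eqref{32}.
\end{proof}

\subsection{Propagation of smallness}
We call $s\in(0,T)$ \emph{regular} if $v(s)\in V$ and \eqref{zn} holds at $s$. Almost every time is regular. Under \eqref{init+} we also call $s=0$ regular, and we set $D(0)=\|v_0\|_V^2$.

\begin{lemma}\label{l:rev}
There is $C_0\ge1$ such that, for regular $s$ and $s<t\le\min\{s+1,T\}$,
\begin{equation}\label{rev}
\int_s^tD\le C_0\Big((t-s)D(s)+\int_s^t\|\teta\|^2+(t-s)^\gamma\Big).
\end{equation}
\end{lemma}
\begin{proof}
Test \eqref{lin} by $v$. By convexity of the squared norm,
\[
c\int_s^t\|v\|_V^2\le\rho\io v(s)\cdot(v(s)-v(t))+C\int_s^t\|h\|_{V^*}^2\le C\|v(s)\|_V\int_s^t\big(\|v\|_V+\|h\|_{V^*}\big)+C\int_s^t\|h\|_{V^*}^2 .
\]
Young's inequality and $\int_s^tb^2\le C(t-s)^{1/2}$ give the bound for $\int_s^t\|v\|_V^2$.

Next let $\zeta=z(t)-z(s)\in Z_-$. By convexity, \eqref{zn} and \eqref{M},
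\[
\tfrac12\as(z(s))-\tfrac12\as(z(t))\le-\as(z(s),\zeta)\le|\dot z(s)|_n\int_s^t|\dot z|_n+C\|\zeta\|_\infty .
\]
For $s=0$, \eqref{init+} gives this without the first term on the right. We conclude by \eqref{zdiss}, \eqref{hol} and Young's inequality.
\end{proof}

Fix $a=\min\{\gamma,1/(2C_0)\}$. For a function $f\ge0$ on an interval $I$, define the Morrey norm
\[
[f]_I=\sup\Big\{|I'|^{-a}\int_{I'}f\ :\ I'\subset I\text{ an interval}\Big\}.
\]
The heat stored above the level $k$ is denoted by $M_k(t)=\int_{\{\teta(t)>k\}}\teta(t)$.

\begin{lemma}\label{l:eps}
There is $\delta_0\in(0,1)$, independent of $n$, with the following property. If $t_0$ is regular, $0<R\le T-t_0$ and $RN(t_0)\le\delta_0$, then
\[
M_k(t)\le C(kR)^{-a}\qquad\text{for all }t\in[t_0,t_0+R]\text{ and }k\ge2k_0 .
\]
\end{lemma}
\begin{proof}
Note that $R\le\delta_0$, since $N\ge1$. Let $I=[t_0,t_*]$ with $t_0<t_*\le t_0+R$.

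\emph{Step 1: the heat input.} Fix $t\in(t_0,t_*]$. Put $r_*=t-t_0$, $\phi(r)=\int_{t-r}^tD$ and $\Xi=1+[\|\teta\|^2]_I$. By \eqref{rev},
\[
\phi(r)\le C_0\big(r\phi'(r)+\Xi r^a\big)\ \text{ for a.a. }r\in(0,r_*),\qquad \phi(r_*)\le C_0\big(r_*D(t_0)+\Xi r_*^a\big).
\]
The first inequality says that $(r^{-1/C_0}\phi)'\ge-\Xi r^{a-1-1/C_0}$. Integrating it from $r$ to $r_*$ and using $a<1/C_0$, we get $r^{-a}\phi(r)\le r_*^{-a}\phi(r_*)+C\Xi$. Thus $[D]_I\le C(R^{1-a}D(t_0)+\Xi)$.

By \eqref{P} and \eqref{rates}, the heat input $f:=\io S^++\int_{\partial\Omega}g_n$ satisfies $f\le C(N+b^2+\mathsf g_n)$. Moreover $[b^2+\mathsf g_n]_I\le C$, by \eqref{data+} and $a\le\frac12$. Hence
\begin{equation}\label{f}
[f]_I\le C\big(1+R^{1-a}D(t_0)+[\|\teta\|^2]_I\big).
\end{equation}

\emph{Step 2: one level of the temperature.} For $k\ge k_0$ let
\[
j_k(\teta)=\int_0^\teta\big(1-(k/s)^{1/4}\big)^+\dd s,\qquad U_k=\io j_k(\teta),\qquad \eta_k=\sup_IM_k\le M .
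\]
Then $cM_{2k}\le U_k\le M_k$. Put $\theta=\teta/k$, $q=\frac74-\frac2d$ and $Y=(\theta^{q/2}-1)^+$. Testing \eqref{hn} by $j_k'(\teta)\in[0,1]$ gives
\[
U_k'+ck^{2-2/d}\|\nabla Y\|^2\le f .
\]
Comparing the behavior as $\theta\downarrow1$ and as $\theta\to\infty$, we see that $j_k(\teta)\le CkY^2\theta^{2/d}$. Also $\|Y\|_{H^1}\le C\|\nabla Y\|$, since $Y$ vanishes on half of $\Omega$. Lemma \ref{l:GN} with $\beta=1$ gives $U_k\le Ck(\eta_k/k)^{2/d}\|\nabla Y\|^2$. If $\eta_k=0$ then $U_k=0$ on $I$, and there is nothing to estimate. Otherwise $U_k'+\Lambda_kU_k\le f$ with $\Lambda_k=ck\eta_k^{-2/d}\ge c'k$, whence
\[
U_k(t)\le U_k(t_0)+\int_{t_0}^t\exp(-\Lambda_k(t-s))f(s)\dd s .
\]
Cutting the integral into pieces of length $1/\Lambda_k$ shows that it is at most $C\Lambda_k^{-a}[f]_I$. By Fubini's theorem, its Morrey norm is at most $\Lambda_k^{-1}[f]_I$. Therefore
\begin{equation}\label{level}
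\eta_{2k}\le C\big(k^{-1}\|\teta(t_0)\|^2+k^{-a}[f]_I\big),\qquad k[U_k]_I\le R^{1-a}kM_k(t_0)+C\eta_k^{2/d}[f]_I .
\end{equation}

\emph{Step 3: summation over the levels.} Let $\bar k\ge2k_0$, and let $k$ range over $\{2^j\bar k:j\ge0\}$. Then
\[
\|\teta\|^2\le2\bar kM+4\sum_kkM_{2k}\le C\bar k+C\sum_kkU_k,\qquad \sum_kkM_k(t_0)\le2\|\teta(t_0)\|^2 .
\]
We insert \eqref{level} and sum the geometric series. This gives
\begin{equation}\label{sum}
[\|\teta\|^2]_I\le CR^{1-a}\big(\bar k+\|\teta(t_0)\|^2\big)+C[f]_I\big(\bar k^{-1}\|\teta(t_0)\|^2+\bar k^{-a}[f]_I\big)^{2/d}.
\end{equation}

\emph{Step 4: a continuity argument.} Set $x(t_*)=R^a[\|\teta\|^2]_I$. Since $\teta$ is bounded for fixed $n$ and $a<1$, the function $x$ is continuous and tends to $0$ as $t_*\downarrow t_0$. By \eqref{f}, $R^a[f]_I\le C(\delta_0^a+x)$. Choose $\bar k=\delta_0^a/R\ge\delta_0^{a-1}$, which exceeds $2k_0$ if $\delta_0$ is small. Then \eqref{sum} gives, with $C_2$ independent of $\delta_0$,
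\[
x\le C_2\delta_0^a+C_2(\delta_0^a+x)\Big(\delta_0^{1-a}+\delta_0^{-a^2}(\delta_0^a+x)\Big)^{2/d}.
\]
As $a^2<a<1$, we can fix $\delta_0$ so small that $x\le3C_2\delta_0^a$ implies $x\le2C_2\delta_0^a$. By continuity, the latter bound holds up to $t_*=t_0+R$. Hence $[f]_I\le CR^{-a}$, and \eqref{level} yields $M_k\le C((kR)^{-1}+(kR)^{-a})$ for $k\ge2k_0$. Together with $M_k\le M$, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{p:crit}}
Let $\beta=1+\frac a2$. Since $\io\teta^\beta=\frac a2\int_0^\infty k^{a/2-1}M_k\dd k$, the conclusion of Lemma \ref{l:eps} implies
\[
\io\teta(t)^\beta\le CR^{-a}\qquad\text{for }t\in[t_0,t_0+R].
\]
Given $\tau\in(0,T)$, put $r_0=\min\{\tau,\bar r\}$ and $r_1=r_0\exp(-2C_1/\delta_0)$. Let $t_1\in[\tau,T]$. By \eqref{good}, the set of $R\in(r_1,r_0)$ with $RN(t_1-R)\le\delta_0$ has positive measure. Choose $R$ in this set such that $t_0=t_1-R$ is regular. Lemma \ref{l:eps} gives $\io\teta(t_1)^\beta\le Cr_1^{-a}$, uniformly in $t_1$ and $n$.

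Under \eqref{init+}, the time $0$ is regular and $N(0)\le C$. So Lemma \ref{l:eps} also applies on an interval $[0,R]$ with $R$ independent of $n$. \qed

\section{\bf Proofs of Theorems \ref{th:1} and \ref{th:2}}\label{s:6}

We restore the index $n$ and write $X_n=(v_n,e_n,p_n,z_n,\teta_n)$. Subsequences are not relabeled.

\begin{proposition}\label{p:lim}
Let $\tau\in[0,T)$. Suppose that \eqref{beta} holds and that $X_n(\tau)$ converges in $\bX$. Then, along a subsequence, $X_n(t)\rightharpoonup X(t)$ in $\bX$ for every $t\in[\tau,T]$. The limit is a weak energy solution on $[\tau,T]$ with properties {\rm(1)--(3)} of Theorem \ref{th:1}.
\end{proposition}
\begin{proof}
\emph{Step 1: compactness.} We use Propositions \ref{p:en} and \ref{p:sub}. The sequence $z_n$ is bounded in $L^\infty(\tau,T;Z)\cap H^1(\tau,T;L^2)$. The sequence $\teta_n$ is bounded in $L^{1+\delta}(\tau,T;W^{1,1+\delta})\cap L^{2+\delta}(Q_\tau)$, and $\dot\teta_n$ is bounded in $L^1(\tau,T;(W^{1,\infty})^*)$. By the Aubin--Lions--Simon theorem \cite{Sim}, along a subsequence,
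\begin{equation}\label{conv}
z_n\to z\ \text{ in }C^0(\overline{Q_\tau}),\qquad \dot z_n\rightharpoonup\dot z\ \text{ in }L^2(Q_\tau),\qquad \teta_n,\,T_n(\teta_n)\to\teta\ \text{ in }L^2(Q_\tau)\text{ and a.e.}
\end{equation}
Moreover $z_n(t)\rightharpoonup z(t)$ in $Z$ for every $t$, and $z$ is weakly continuous in $Z$. The bounds $\zeta_*\le z\le1$, $\dot z\le0$, $\teta\ge\teta_\flat$ and property (2) pass to the limit. This step does not use the convergence of $X_n(\tau)$.

\emph{Step 2: momentum balance and plastic flow rule.} By Lemma \ref{l:vp}, $(v_n,e_n,p_n)$ converges in $C^0([\tau,T];L^2)$ to a solution $(v,e,p)$ of \eqref{vp}. The rates $E(v_n),\dot e_n,\dot p_n$ converge strongly in $L^2(Q_\tau)$. By Korn's inequality $u_n$ converges as well, and $E(u)=e+p$.

\emph{Step 3: the one-sided inequality.} We have $y_n\to y$ in $L^2(\tau,T;L^1)$. Also $\frac1n\As\dot z_n\to0$ in $L^2(\tau,T;Z^*)$, because $\int_\tau^T|\dot z_n|_n^2\le C$. Thus \eqref{zn} gives \eqref{z1}.

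Put $\xi=y-\As z$. By \eqref{z1}, $\xi(t)-\dot z(t)$ is a nonnegative functional on $Z$ for a.a.\ $t$. The space $Z$ contains the constants and is dense in $C^0(\overline\Omega)$. Hence $\xi(t)$ is a finite measure on $\overline\Omega$, and its negative part is a function with
\begin{equation}\label{xi}
0\le\xi(t)^-\le|\dot z(t)| .
\end{equation}

\emph{Step 4: the damage energy identity.} Fix $t\in(\tau,T]$ and set
\[
\Gamma=\int_\tau^t\!\!\io y\dot z-\tfrac12\as(z(t))+\tfrac12\as(z(\tau)).
\]
First, $\int_\tau^t\io y_n\dot z_n\to\int_\tau^t\io y\dot z$. For the part $1+T_n(\teta_n)-W'(z_n)$ of $y_n$, this follows from \eqref{conv}. For the quadratic part, Lemma \ref{l:chain} gives
\[
\int_\tau^t\!\!\io\tfrac12\dot z_n\bbC'(z_n)e_n:e_n=\calQ_n(t)-\calQ_n(\tau)-\int_\tau^t\!\!\io\bbC(z_n)e_n:\dot e_n .
\]
The right-hand side converges by Step 2, and the same lemma identifies its limit. The equality in \eqref{zn} and lower semicontinuity now yield
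\begin{equation}\label{upper}
\limsup_n\int_\tau^t|\dot z_n|_n^2\le\Gamma .
\end{equation}

For the converse, let $\zeta_\eps(s)=\eps^{-1}\big(z(\min\{s+\eps,t\})-z(s)\big)\in Z_-$ for $s\in(\tau,t)$. By convexity of $\as$,
\begin{equation}\label{lower}
\int_\tau^t\|\xi^-\|\,\|\zeta_\eps\|\ge\int_\tau^t\langle\xi,\zeta_\eps\rangle\ge\int_\tau^t\!\!\io y\zeta_\eps-\tfrac12\as(z(t))+\frac1{2\eps}\int_\tau^{\tau+\eps}\as(z).
\end{equation}
As $\eps\downarrow0$, we have $\zeta_\eps\to\dot z$ in $L^2(\Omega\times(\tau,t))$. For a.a.\ $x$ we also have $\zeta_\eps(x,\cdot)\to\dot z(x,\cdot)$ in $L^1(\tau,t)$, and $\int_\tau^t|\zeta_\eps(x,s)|\dd s\le1$. Since $|\bbC'(z)e:e|\le C(e^\sharp)^2\in L^1(\Omega)$, dominated convergence in $x$ gives $\iint y\zeta_\eps\to\iint y\dot z$. By weak continuity, the last term in \eqref{lower} has lower limit at least $\frac12\as(z(\tau))$. Combining \eqref{lower}, \eqref{xi} and \eqref{upper}, we arrive at
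\[
\Gamma\le\int_\tau^t\|\xi^-\|\,\|\dot z\|\le\int_\tau^t\|\dot z\|^2\le\liminf_n\int_\tau^t\|\dot z_n\|^2\le\limsup_n\int_\tau^t|\dot z_n|_n^2\le\Gamma .
\]
So all these inequalities are equalities. This proves \eqref{z2} and the strong convergence $\dot z_n\to\dot z$ in $L^2(Q_\tau)$. With \eqref{xi} it also gives $\dot z=-\xi^-$, which is property (1). By \eqref{z2}, $\as(z(\cdot))$ is continuous, so $z\in C^0([\tau,T];Z)$.

\emph{Step 5: the heat equation.} All the rates now converge strongly in $L^2(Q_\tau)$. Therefore $P_n\to P$ and $S_n\to P+G$ in $L^1(Q_\tau)$. By \eqref{contr}, $\teta_n\to\teta$ in $C^0([\tau,T];L^1)$. By Proposition \ref{p:sub} and \eqref{conv}, $\hat\kappa(\teta_n)\to\hat\kappa(\teta)$ in $L^1(Q_\tau)$. Hence $\nabla\hat\kappa(\teta_n)\rightharpoonup\nabla\hat\kappa(\teta)=\kappa(\teta)\nabla\teta$ in $L^{1+\delta}(Q_\tau)$, and \eqref{hn} gives \eqref{heat}.

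\emph{Step 6: the entropy inequality.} Testing \eqref{hn} by $\varphi/\teta_n$ gives \eqref{entropy} as an equality, for $\teta_n$ with sources $S_n$ and $g_n$. The functions $\log\teta_n$ converge in $C^0([\tau,T];L^q)$ for every $q<\infty$. The functions $1/\teta_n$ converge boundedly a.e. They are bounded in $L^2(\tau,T;H^1)$, so their traces converge boundedly in measure. As in Step 5, $\kappa(\teta_n)\nabla\log\teta_n$ converges weakly in $L^{1+\delta}(Q_\tau)$, and $\kappa(\teta_n)^{1/2}\nabla\log\teta_n$ weakly in $L^2(Q_\tau)$, to the corresponding expressions in $\teta$. Lower semicontinuity of the quadratic term yields \eqref{entropy}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:1} and of Theorem \ref{th:2}(b)]
Apply Proposition \ref{p:lim} with $\tau=0$. Condition \eqref{beta} holds with $\beta=1$ by Proposition \ref{p:en} in the first case, and with some $\beta>1$ by Proposition \ref{p:crit} in the second.
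\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:2}(a)]
By Proposition \ref{p:crit}, \eqref{hol} and a diagonal argument, we may assume that $z_n\to z$ uniformly on $\overline Q$ and that \eqref{conv} holds for every $\tau>0$. We have to find times $\tau$ at which $X_n(\tau)$ converges, and to control the initial layer.

\emph{Step 1: the initial layer.} We claim that
\begin{equation}\label{layer}
\mathfrak o(\tau):=\limsup_n\,\sup_{t\le\tau}\|X_n(t)-X_0\|_{\bX}\to0\qquad\text{as }\tau\downarrow0 .
\end{equation}
It suffices to show that $X_{n_j}(t_j)\to X_0$ whenever $n_j\to\infty$ and $t_j\to0$. By \eqref{32}, the components $e$ and $p$ converge strongly. The component $v$ converges weakly in $L^2$, since $\dot v_n$ is bounded in $L^{3/2}(0,T;V^*)$. By \eqref{hol}, the component $z$ converges uniformly, and weakly in $Z$.

For Lipschitz $\varphi\ge0$, testing \eqref{hn} by $(\varphi-\teta_n)^+$ gives $\ddt\|(\varphi-\teta_n)^+\|^2\le C(\varphi)$. Hence
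\[
\limsup_j\|(\varphi-\teta_{n_j}(t_j))^+\|\le\|(\varphi-\teta_0)^+\| .
\]
Let $\varphi\to\min\{\teta_0,k\}$ in $L^2$, and then $k\to\infty$. We obtain $(\teta_0-\teta_{n_j}(t_j))^+\to0$ in $L^1$.

Thus each term of the energy is lower semicontinuous along the sequence. On the other hand, \eqref{en}, \eqref{32} and \eqref{data+} show that $\limsup_j\calE_{n_j}(t_j)$ does not exceed the energy of $X_0$. So $\|v\|^2$, $\as(z)$ and $\io\teta$ converge separately. All components therefore converge strongly, and \eqref{layer} follows.

\emph{Step 2: convergence at almost every time.} Apply Lemma \ref{l:vp} on $[\tau,T]$, comparing $(v_n,e_n,p_n)$ with the solution that has coefficients $(z,\teta)$ and starts from $(v_0,e_0,p_0)$ at time $\tau$. On $[0,\tau]$ use \eqref{layer}. We get
\[
\limsup_{n,n'}\,\sup_{[0,T]}\|(v_n,e_n,p_n)-(v_{n'},e_{n'},p_{n'})\|\le C\,\mathfrak o(\tau).
\]
Hence $(v_n,e_n,p_n)$ converges in $C^0([0,T];L^2)$.

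By \eqref{zn}, $y_n-\dot z_n-\frac1n\As\dot z_n-\As z_n$ is a nonnegative measure of mass $\io(y_n-\dot z_n)$. Pairing it with $z_n-z$ gives
\[
|\as(z_n,z_n-z)|\le2\big(\|y_n\|_1+\|\dot z_n\|_1\big)\|z_n-z\|_\infty+\tfrac1n|\as(\dot z_n,z_n-z)| .
\]
The right-hand side tends to $0$ in $L^1(0,T)$ by \eqref{M} and \eqref{32}. So $z_n\to z$ in $L^2(0,T;Z)$. Along a further subsequence, $X_n(\tau)$ converges in $\bX$ for a.a.\ $\tau$.

\emph{Step 3: conclusion.} Proposition \ref{p:lim} applies for a.a.\ $\tau$. The limit is thus a weak energy solution with properties (1)--(3) on every interval $[\tau,T]$ with $\tau>0$. By weak lower semicontinuity, $\|X(t)-X_0\|_{\bX}\le\mathfrak o(t)\to0$ as $t\downarrow0$. Finally, $\mathcal P\in L^1(0,T)$ by \eqref{32} and \eqref{data+}, so we may let $s\downarrow0$ in \eqref{total}.
\end{proof}

\section{\bf Proof of Theorem \ref{th:3}}\label{s:7}

Suppose that a weak energy solution on $[0,T]$ exists. Since $v(0)=0$, we have $\|v(t)\|^2\le\|v(t)\|_V\int_0^t\|\dot v\|_{V^*}$. Hardy's inequality and Definition \ref{def} give
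\begin{equation}\label{finite}
\int_0^T\Big(\|\teta(t)\|^2+\frac{\|v(t)\|^2}t\Big)\dd t<\infty .
\end{equation}
For small $t$, let $l=|\log t|$ and $R=t^{1/d}l^{1/4}$. Take $\varphi\in C_c^\infty(B_{2R}(x_0))$ with $0\le\varphi\le1$, $\varphi=1$ on $B_R(x_0)$, and $R|\nabla\varphi|+R^2|\Delta\varphi|\le C$. The constants below may depend on the solution, but not on $t$. The assumption on $\teta_0$ gives $\io\teta_0\varphi\ge c\,l^{-1/8}$.

Since $\teta$ is bounded away from $0$ and $\mu\le1-2/d$, we have $\hat\kappa(\teta)\le C\teta^{2-2/d}$. By H\"older's inequality and $\teta\in L^2(Q)$,
\[
\Big|\int_0^t\!\!\io\kappa(\teta)\nabla\teta\cdot\nabla\varphi\Big|=\Big|\int_0^t\!\!\io\hat\kappa(\teta)\Delta\varphi\Big|\le CR^{-2}(tR^d)^{1/d}=Cl^{-1/4}.
\]
Next we test the momentum balance by $\varphi v$. As $\dot z\le0$, we have $\sigma:E(v)\le P+\bbC(z)e:\dot e$. Using $\sigma,\dot e\in L^2(Q)$ and $v,e\in L^\infty(0,T;L^2)$, we obtain
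\[
\int_0^t\!\!\io P\varphi\ge-\frac\rho2\|v(t)\|^2-Ct^{1/2}(1+R^{-1})\ge-\frac\rho2\|v(t)\|^2-Cl^{-1/4}.
\]
Insert these estimates in \eqref{heat}, and recall that $G,g\ge0$. For all small $t$ we find
\[
c\,l^{-1/8}\le\io\teta(t)\varphi+\frac\rho2\|v(t)\|^2\le CR^{d/2}\|\teta(t)\|+\frac\rho2\|v(t)\|^2 .
\]
So either $\|v(t)\|^2\ge c\,l^{-1/8}$, or $\|\teta(t)\|^2\ge c\,t^{-1}l^{-(1+d)/4}$. Since $d\le3$, in both cases the integrand in \eqref{finite} is at least $c/(t|\log t|)$. This function is not integrable at $0$, a contradiction. \qed

\end{document}
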